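\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{A short proof that perfect graphs have\\ unbounded clique-chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charbit, Penev, Thomass\'e, and Trotignon showed that gluing cobipartite graphs along cliques produces perfect graphs of arbitrarily large clique-chromatic number. We give a short proof, in which their probabilistic argument is replaced by the pigeonhole principle on a grid. The proof gives slightly more: for every $k$, there is a perfect graph in which every assignment of $k$ colors to the vertices leaves a maximal clique of size three monochromatic.
\end{abstract}

\section{Introduction}

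Throughout, a graph is finite, has at least one vertex, and has no loops or parallel edges. A {\em clique} is a set of vertices, possibly empty, any two of which are adjacent. It is {\em maximal} if no larger clique contains it, and a {\em maximal triangle} is a maximal clique of size three. Colorings are colorings of the vertices, and need not be proper. The {\em clique-chromatic number} $\chi_C(G)$ is the least number of colors in a coloring of $G$ under which every maximal clique with at least two vertices receives at least two colors. We call $G$ {\em perfect} if the chromatic number of each induced subgraph equals the size of its largest clique, and {\em cobipartite} if $V(G)$ is the union of two cliques. When $V(G_1)\cap V(G_2)$ is a clique of both $G_1$ and $G_2$, we say that $G_1\cup G_2$ arises by {\em gluing} $G_1$ and $G_2$ along this clique.

Duffus, Sands, Sauer, and Woodrow~\cite{DSSW} asked whether a constant bounds $\chi_C$ on the class of perfect graphs. Such bounds hold for large subclasses. For example, three colors suffice for complements of comparability graphs~\cite{DKT}, and two suffice for perfect graphs with no balanced skew-partition~\cite{Penev}. Almost all perfect graphs need at most three colors~\cite{BGGPS}, and in fact only two~\cite{MY}. Nevertheless, Charbit, Penev, Thomass\'e, and Trotignon proved that the answer is no.

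\begin{theo}[\cite{CPTT}]\label{thm-main}
The clique-chromatic number is unbounded on the class of perfect graphs.
\end{theo}

We know of no proof other than the original one. The purpose of this note is to give a simpler proof, which yields the following stronger form at no extra cost.

\begin{theo}\label{thm-triangle}
For every integer $k\geq 2$, there is a perfect graph $G$ such that every coloring of $G$ with at most $k$ colors has a monochromatic maximal triangle. In particular, $\chi_C(G)>k$.
\end{theo}

The overall strategy is that of~\cite{CPTT}: one glues copies of a cobipartite gadget onto cliques in all possible ways, and each round of gluing forces one more color to appear many times on a single clique. What is new is the gadget. The gadget of~\cite{CPTT} encodes all $n$-subsets of an $n^2$-set. Its analysis requires a partition of these subsets with two covering properties, which is obtained from a random bijection and a series of binomial estimates. Our gadget encodes lines and collinear pairs in a grid, and all we need to know about it is that parallel lines partition the grid. The idea of matching colors with directions is an old one. It appears in Sierpi\'nski's decompositions of Cartesian powers~\cite{Sierpinski}, and, closer to our use of it, in the edge-colorings that Erd\H{o}s and Gy\'arf\'as~\cite{EG} derive from affine planes. The constraint that our triangles impose on the grid is that of an {\em adapted coloring} in the sense of Hell and Zhu~\cite{HZ}.

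Two further conclusions of~\cite{CPTT} carry over. First, our graphs, and hence their induced subgraphs, are built from cobipartite graphs by gluing along cliques. So they too show that this operation does not preserve boundedness of $\chi_C$, the point at issue in a question from~\cite{Penev}. Second, the exact value $k+1$ is attained. Indeed, giving a vertex $v$ a color of its own shows that $\chi_C(G)\leq\chi_C(G\smallsetminus v)+1$. Thus, if we delete the vertices of the graph of Theorem~\ref{thm-triangle} one at a time, we meet a perfect graph of clique-chromatic number exactly $k+1$.

\section{Proof of Theorem~\ref{thm-triangle}}

We write $[n]=\{1,\ldots,n\}$, and we fix an integer $k\geq 2$. A {\em $j$-line} of the grid $[n]^d$ is a set of $n$ points that agree in every coordinate except the $j$-th. For each $j\in[d]$, the $j$-lines partition the grid.

\begin{defi}\label{def-gadget}
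Let $i\geq 1$ and $m\geq 2$ be integers. The {\em $(i,m)$-gadget} is the cobipartite graph formed by two disjoint cliques
\[
X=[km]^{i+1} \qquad\text{and}\qquad Y=Y_1\cup\dots\cup Y_i,
\]
where the sets $Y_j$ are pairwise disjoint, and $Y_j$ consists of:
\begin{itemize}
\item[(a)] for each pair $\{x,x'\}$ of distinct points on a common $j$-line of $X$, one vertex $y_{xx'}$ whose neighborhood in $X$ is $\{x,x'\}$;
\item[(b)] for each $(i+1)$-line $L$ of $X$, a set of $m$ vertices, each with neighborhood $L$ in $X$.
\end{itemize}
The {\em $(i,m)$-expansion} of a graph $H$ is built as follows. For every injection $\phi:Y\to V(H)$ whose image is a clique, take a new copy of the gadget, and glue it to $H$ by identifying each $y\in Y$ with $\phi(y)$. These copies are the {\em petals} of the expansion.
\end{defi}

We will use a petal in which each $Y_j$ has color $j$. There, the vertices of type~(a) force the most frequent color on $X$ to be a new one, and the vertices of type~(b) bring the new color and the old ones together in a clique.

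\begin{prop}\label{prop-perfect}
If $H$ is perfect, then so is its $(i,m)$-expansion.
\end{prop}

\begin{proof}
This follows from two standard facts (see, e.g.,~\cite[Chapter~5]{Diestel}). Cobipartite graphs are perfect, by K\H{o}nig's theorem. Gluing along a clique preserves perfection, because optimal proper colorings of the two sides agree on the common clique after a permutation of the colors.
\end{proof}

\begin{prop}\label{prop-max}
Let $G$ be the $(i,m)$-expansion of $H$. The following are maximal triangles of $G$:
\begin{itemize}
\item[(1)] every maximal triangle of $H$;
\item[(2)] every triangle $\{x,x',y_{xx'}\}$ of a petal.
\end{itemize}
\end{prop}

\begin{proof}
(1) If a vertex outside $H$ is adjacent to all vertices of a triangle $T$ of $H$, then $T$ lies in one of the cliques $\phi(Y)$. As $|Y|>3$, the triangle $T$ is not maximal in $H$.

(2) All neighbors of $x$ lie in its petal, whose vertex-set we identify with $X\cup Y$. The vertex $y_{xx'}$ has no third neighbor in $X$. The points $x$ and $x'$ differ in one of the first $i$ coordinates, so no $(i+1)$-line contains both, and $y_{xx'}$ is their only common neighbor in $Y$.
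\end{proof}

Call a coloring {\em good} if its colors belong to $[k]$ and no maximal triangle is monochromatic. In a colored graph, call a clique {\em $(i,m)$-rich} if there are $i$ distinct colors that each appear on at least $m$ of its vertices. A good coloring has no $(k+1,2)$-rich clique. So for $i=k+1$ and $m=2$, the next proposition provides a perfect graph with no good coloring, and this proves Theorem~\ref{thm-triangle}.

\begin{prop}\label{prop-rich}
For all $i\in[k+1]$ and $m\geq 2$, there is a perfect graph in which every good coloring has an $(i,m)$-rich clique.
\end{prop}

\begin{proof}
We use induction on $i$, for all $m$ simultaneously. For $i=1$, take the complete graph on $km$ vertices.

Suppose that the statement holds for some $i\in[k]$. Given $m\geq 2$, let $X$ and $Y$ be the two cliques of the $(i,m)$-gadget. Let $H$ be a perfect graph in which every good coloring has an $(i,|Y|)$-rich clique, and let $G$ be the $(i,m)$-expansion of $H$. By Proposition~\ref{prop-perfect}, $G$ is perfect. We show that every good coloring of $G$ has an $(i+1,m)$-rich clique.

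Consider a good coloring of $G$. Its restriction to $H$ is good by Proposition~\ref{prop-max}~(1). Hence, after renaming the colors, some clique of $H$ contains at least $|Y|$ vertices of each of the colors $1,\ldots,i$. Every injection of $Y$ into this clique has its own petal, so in some petal, all vertices of $Y_j$ have color $j$, for each $j\in[i]$. We work in this petal.

Let $c$ be a most frequent color on $X$, so that at least $|X|/k$ points have color $c$. Since the $j$-lines partition $X$ into sets of size $km$,
\begin{equation}\tag{$*$}\label{eq-line}
\text{for each $j\in[i+1]$, some $j$-line has at least $m$ points of color $c$.}
\end{equation}

If $c\leq i$, then \eqref{eq-line} with $j=c$ gives two points $x,x'$ of color $c$ on a common $c$-line. The vertex $y_{xx'}$ belongs to $Y_c$, so it also has color $c$. By Proposition~\ref{prop-max}~(2), $\{x,x',y_{xx'}\}$ is a monochromatic maximal triangle of $G$, a contradiction.

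Thus $c>i$. By \eqref{eq-line} with $j=i+1$, some $(i+1)$-line $L$ has at least $m$ points of color $c$. The line $L$ and the vertices of type~(b) attached to it form a clique on which each of the colors $1,\ldots,i,c$ appears at least $m$ times. This clique is $(i+1,m)$-rich.
\end{proof}

\end{document}
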